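# Total positivity of linear order for the Eulerian and Ward triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenti conjectured in 1996 that the Eulerian triangle is totally positive. So far this is known for minors of order at most 3. We prove that there is a constant $C$ such that, for every $r$, the rows numbered at least $Cr$ form a totally positive matrix of order $r$. We also prove that the submatrix consisting of all rows and every $C$-th column is totally positive of all orders. The same results hold for the Ward triangle and for all higher-order Stirling subset triangles. The proofs solve the recurrences satisfied by minors with a Cauchy–Kovalevskaya argument in which the order of the minor plays the role of time.

## 1. Introduction

A matrix is *totally positive* (TP) if all its minors are nonnegative, and $\mathrm{TP}_r$ if its minors of order at most $r$ are nonnegative. In a lower-triangular matrix, the minor with rows $n_0<\dots<n_r$ and columns $k_0<\dots<k_r$ is *admissible* if $k_j\le n_j$ for all $j$. All other minors vanish.

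We consider the following triangles.

* The **Eulerian triangle** $A(n,k)$, $n\ge k\ge0$, counts permutations of $[n+1]$ with $k$ descents.
* The **Euler–Frobenius triangles**, for $0<\theta<1$ and $n\ge k\ge 0$, are
$$A_\theta(n,k)=[x^k]\,(1-x)^{n+1}\sum_{j\ge0}(j+\theta)^nx^j .$$
Up to row scaling, $\theta=1/2$ gives the type $B$ Eulerian numbers and $\theta=1/b$ gives the $b$-colored ones.
* The **$d$th-order Stirling subset triangle** $S_d(n,k)$, for $d\ge2$ and $n\ge k\ge1$, counts partitions of $[n+(d-1)k]$ into $k$ blocks of size at least $d$. The case $d=2$ is the **Ward triangle**, which counts phylogenetic trees.

The continued fraction of Elvey Price and Sokal [5] shows that the Hankel matrix of the Ward polynomials is coefficientwise TP. A classical continued fraction does the same for the Eulerian polynomials. Total positivity of the coefficient triangles has proved much harder. It was conjectured for $A$ by Brenti [1, Conjecture 6.10] and for $S_d$ by Deb and Sokal [4]. Chen, Deb, Dyachenko, Gilmore and Sokal [3] single out Brenti's conjecture as the foremost problem of this kind.

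**Previous results.** Mao [7] proved that $A$ and its type $B$, colored and Stirling analogues are $\mathrm{TP}_3$. He reports a computer-assisted argument for $\mathrm{TP}_4$, which he does not regard as a proof. Zhang proved positivity of a family of initial minors of $A$ (see [7]). Dyachenko verified Brenti's conjecture for the leading $512\times512$ block (see [4]). For $S_d$, Chen and Wang [2] settled the conjectured log-concavity of the rows.

**Theorem 1.** *Let $T$ be any of the triangles $A$, $A_\theta$, $S_d$. There is a positive integer $C=C(T)$ such that an admissible minor with rows $n_0<\dots<n_r$ and columns $k_0<\dots<k_r$ is strictly positive whenever*
$$\max(n_0,k_j)\ge Cj\qquad(0\le j\le r).$$

The constant does not depend on the order of the minor.

**Corollary 2.**

1. *For every $r$, the submatrix of $T$ formed by the rows $n\ge Cr$ and all columns is $\mathrm{TP}_r$.*
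2. *The submatrix formed by all rows and any columns $k_0<k_1<\cdots$ with $k_j\ge Cj$ is TP. In particular, $(A(n,Ck))_{n,k\ge0}$ is TP.*
3. *If the finitely many admissible minors of order at most $r$ in the rows $n<(C+1)r$ are positive, then $T$ is $\mathrm{TP}_r$.*

The full conjectures would follow from Theorem 1 with $C=1$, and they remain open. We do not compute $C$. In particular, for a given $r\ge 4$, the finite check in part 3 is not carried out here.

**Method.** The main tools are two general criteria, Theorems 7 and 8. They show that analyticity of the logarithm of a kernel on a scale $N$ gives positivity of minors up to order $cN$. Holomorphic interpolation has been used for related positivity problems in [8, 9]. The range obtained in [8], for Toeplitz minors of the coefficients of Riemann's $\xi$-function, is of order $N^{1/3}$.

## 2. From solid minors and Wronskians to all minors

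A minor is *solid* if its rows are consecutive and its columns are consecutive. Sections 3–6 prove the following.

**Proposition 3.** *For each of our triangles there is a positive integer $C_0$ such that every admissible solid minor of order $m$ with first row $n\ge C_0(m-1)$ is positive.*

The next lemma adapts the classical arguments of Fekete and Karlin [6] to functions with nested supports.

**Lemma 4.** *Let $f_0,\dots,f_r$ be real functions on $I$, and let $t_0<\dots<t_r$ lie in $I$.*

*(a) Let $I$ be an interval of integers and let $\kappa_0<\dots<\kappa_r$ be integers. Suppose that $f_j(t)=0$ for $t<\kappa_j$, and that*
$$W_j(t):=\det(f_b(t+a))_{0\le a,b\le j}>0\quad\text{whenever } t,\,t+j\in I\text{ and } t+j\ge\kappa_j .$$
*Then $\det(f_b(t_a))\ge0$, with strict inequality if $t_a\ge\kappa_a$ for all $a$.*

*(b) Let $I$ be a real interval, $f_j\in C^r(I)$, and $-\infty\le\kappa_0\le\dots\le\kappa_r$. Suppose that $f_j(t)=0$ for $t\le\kappa_j$, and that the Wronskian $W_j$ of $f_0,\dots,f_j$ is positive for $t>\kappa_j$. Then $\det(f_b(t_a))\ge0$, with strict inequality if $t_a>\kappa_a$ for all $a$.*

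*Proof.* We use induction on $r$, the case $r=0$ being clear. If $f_0(t_0)=0$, the whole first row vanishes. Otherwise we may restrict to the subinterval on which $f_0>0$.

(a) Let $g_b$ be the forward difference of $f_{b+1}/f_0$. The $j$th determinant for these functions is $W_{j+1}(t)/\prod_{a=0}^{j+1}f_0(t+a)$. So they satisfy the hypotheses with thresholds $\kappa_{b+1}-1$. Subtracting consecutive rows gives
$$\det(f_b(t_a))=\prod_a f_0(t_a)\sum_{t_a\le s_a<t_{a+1}}\det(g_b(s_a))_{0\le a,b<r}.$$
All terms are nonnegative. In the strict case, the term with $s_a=t_{a+1}-1$ is positive.

(b) Take $g_b=(f_{b+1}/f_0)'$, with Wronskians $W_{j+1}/f_0^{j+2}$ and thresholds $\kappa_{b+1}$. The same formula holds with an integral in place of the sum. In the strict case, the integrand is positive when each $s_a$ is close to $t_{a+1}$. ∎

*Proof of Theorem 1 and Corollary 2, given Proposition 3.* Put $C=C_0+1$.

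First let $n\ge C_0j$. Apply Lemma 4(a) to $f_b(t)=T(n+j-b,\,n+j-t)$, $0\le b\le j$, with $\kappa_b=b$. Here $t\ge0$ ranges over the values for which $n+j-t$ is a column index. Reversing both rows and columns does not change a determinant, so Proposition 3 supplies the hypotheses. Hence all admissible minors on the rows $n,\dots,n+j$ are positive.

Now apply Lemma 4(a) to $f_j(t)=T(t,k_j)$ on $t\ge n_0$, with $\kappa_j=k_j$. If $t+j\ge k_j$, then $W_j(t)$ is admissible and $t\ge\max(n_0,k_j-j)\ge C_0j$. Thus $W_j(t)>0$, and Theorem 1 follows.

Parts 1 and 2 of the corollary are special cases of the theorem. In part 3, the hypothesis and the theorem show that all admissible solid minors of order at most $r$ are positive. The same two applications of Lemma 4(a) then give $\mathrm{TP}_r$. ∎

For a kernel $K(u,v)$, put $\tau_0=1$ and $\tau_m=\det(\partial_u^a\partial_v^bK)_{0\le a,b<m}$.

**Lemma 5.** *Let $K$ be $C^{2m}$ on a real rectangle containing the points $(u_a,v_b)$, where $u_0<\dots<u_{m-1}$ and $v_0<\dots<v_{m-1}$. Then $\det(K(u_a,v_b))>0$ in each of these cases:*

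*(a) $\tau_1,\dots,\tau_m>0$ on the rectangle;*

*(b) $K=0$ for $u\le v$, $\ \tau_1,\dots,\tau_m>0$ for $u>v$, and $u_a>v_a$ for all $a$.*

*Proof.* Fix $u$ and apply Lemma 4(b), with thresholds $-\infty$, to the functions $v\mapsto\partial_u^aK(u,v)$, $a\le j$. In case (b), restrict them to $v<u$. This shows that the Wronskian of $K(\cdot,v_0),\dots,K(\cdot,v_j)$ is positive everywhere in case (a), and for $u>v_j$ in case (b). Now apply Lemma 4(b) in the variable $u$. ∎

## 3. Two criteria for positivity of linear order

### 3.1 A majorant estimate

Write $f\ll g$ if each Taylor coefficient of $f$ is bounded in modulus by the corresponding coefficient of $g$. We use the classical majorant, often attributed to Lax,
$$\varphi(z)=\frac18\sum_{n\ge0}\frac{z^n}{(n+1)^2}.$$
It satisfies $\varphi^2\ll\varphi$, because $\sum_{a+b=n}(a+1)^{-2}(b+1)^{-2}\le4\zeta(2)(n+2)^{-2}$.

Fix $\Lambda>0$ and put $z_m=100\sqrt{m/\Lambda}$. In this section we consider only $m\le\Lambda/40000$, so that $z_m\le\frac12$. For a power series $f(u,v)$, define
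$$\|f\|_m=\inf\{\varepsilon:\ f\ll\varepsilon\,\varphi(u+v+z_m)\}.$$
This norm is submultiplicative and nonincreasing in $m$. A series of finite norm converges on $\Omega_m=\{|u|+|v|<1-z_m\}$. We shall use three elementary facts, the last of which follows from Cauchy's estimates:

* $\|u-v\|_m\le32$.
* If $\|f\|_m\le\frac12$, then $\|\log(1+f)\|_m\le1$.
* If $f$ is holomorphic with $|f|\le\varepsilon$ on the bidisc of radius 4, then $\|f\|_0\le8\varepsilon$.

An *$h$-average* is a probability average of translations by vectors in $[0,h/\Lambda]^2$. The identity operator is one example.

**Lemma 6.** *If $\mathcal P$ is an $m$-average, then $\|\mathcal Pf\|_m\le\|f\|_0$. If each $\mathcal P_j$ is an $(m-j)$-average, then*
$$\Bigl\|\frac1\Lambda\sum_{j=1}^{m-1}\Bigl(1-\frac jm\Bigr)\mathcal P_j\,\partial_u\partial_v\ell_j\Bigr\|_m\le\frac1{256}\max_{j<m}\|\ell_j\|_j .$$

*Proof.* Let $0\le j<m$ and $h=m-j$. We have $z_j\le z_m(1-\frac h{2m})$ and $\frac{2h}\Lambda\le z_m\frac h{4m}$. Therefore
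$$z_j+\frac{2h}\Lambda\le z_m\Bigl(1-\frac h{4m}\Bigr).\tag{1}$$
The case $j=0$ gives the first claim.

For the second, assume $\|\ell_j\|_j\le1$. By (1),
$$\mathcal P_j\,\partial_u\partial_v\ell_j\ll\sum_{p\ge0}\varphi^{(p+2)}(u+v)\,\frac{z_m^p}{p!}\Bigl(1-\frac h{4m}\Bigr)^p .$$
Since $(1-\frac h{4m})^2\ge\frac12$ and $\sum_{h\ge1}he^{-ah}\le a^{-2}$,
$$\sum_{h=1}^{m-1}\frac hm\Bigl(1-\frac h{4m}\Bigr)^p\le\frac2m\sum_{h\ge1}h\,e^{-(p+2)h/(4m)}\le\frac{32m}{(p+1)(p+2)} .$$
So the series in the lemma is majorized by
$$\frac{32m}{\Lambda z_m^2}\sum_{p\ge0}\varphi^{(p+2)}(u+v)\frac{z_m^{p+2}}{(p+2)!}\ \ll\ \frac{32}{10^4}\,\varphi(u+v+z_m).$$
Finally, $32/10^4<1/256$. ∎

We call a holomorphic function *real* if it takes real values at real points.

### 3.2 Smooth kernels

**Theorem 7.** *For every $B\ge1$ there is $c>0$ with the following property. Let $H$ be real and holomorphic on the unit bidisc, with $H_{uv}(0,0)=\lambda>0$ and $|H_{uv}|\le B\lambda$. Then the kernel $K=e^H$ satisfies $\tau_m(0,0)>0$ for all $m\le c\lambda$.*

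*Proof.* By the Schwarz lemma there is $\rho=\rho(B)$ such that
$$f_1=H_{uv}(\rho u,\rho v)/\lambda-1$$
has modulus at most $1/32$ on the bidisc of radius 4. Thus $\|f_1\|_0\le\frac14$. Replace $H$ by $H(\rho u,\rho v)$, which does not change the signs of the $\tau_m(0,0)$, and put $\Lambda=\rho^2\lambda$. Now $H_{uv}=\Lambda(1+f_1)$.

Define recursively
$$\ell_j=\log(1+f_j),\qquad f_m=f_1+\frac1\Lambda\sum_{j=1}^{m-1}\Bigl(1-\frac jm\Bigr)\partial_u\partial_v\ell_j .$$
Lemma 6 and induction give $\|f_m\|_m\le\frac14+\frac1{256}<\frac12$. Hence these functions are well defined and real for $m\le\Lambda/40000$. Put
$$G_m=mH+\sum_{j=1}^{m-1}(m-j)\bigl(\log(j\Lambda)+\ell_j\bigr).$$
By construction,
$$\partial_u\partial_vG_m=m\Lambda(1+f_m)=\exp(G_{m+1}-2G_m+G_{m-1}).$$
On the other hand, the Desnanot–Jacobi identity gives the Darboux–Toda equation
$$\tau_{m+1}\tau_{m-1}=\tau_m\,\partial_u\partial_v\tau_m-\partial_u\tau_m\,\partial_v\tau_m .$$
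Since $\tau_0=e^{G_0}$ and $\tau_1=e^{G_1}$, induction gives $\tau_m=e^{G_m}$ near the origin. As $G_m(0,0)$ is real, $\tau_m(0,0)>0$. ∎

The linear range in Theorem 7 is best possible. For $K=(3+u-v)^\alpha$ one finds $\tau_{m+1}\tau_{m-1}/\tau_m^2=m(\alpha-m+1)/(3+u-v)^2$. For non-integer $\alpha>0$, this is negative once $m>\alpha+1$.

### 3.3 Kernels with a factorial edge

**Theorem 8.** *For every $B\ge1$ there is $c>0$ with the following property. Let $H(x,y)$ be real and holomorphic for $|x|,|y|<R$, with $|H_{xy}|\le B/R$. At integer points put*
$$a(n,k)=\frac{e^{H(n,k)}}{(n-k)!}\quad(n\ge k),\qquad a(n,k)=0\quad(n<k).$$
*Then $D_m(n,k):=\det(a(n+p,k+q))_{0\le p,q<m}$ is positive whenever $n\ge k$ and $m,|n|,|k|\le cR$.*

*Proof.* Put $\Lambda=R/(2048B)$ and $(x,y)=\Lambda(u,v)$. We take $c$ so that $cR=\Lambda/40000$, and may therefore assume $\Lambda\ge1$. Let $\Delta$ be the product of the unit forward differences in $x$ and $y$. Let $Z$ be the shift $(x,y)\mapsto(x+1,y+1)$, and write $[h]=1+Z+\dots+Z^{h-1}$.

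Starting from $G_0=0$ and $G_1=H$, define
$$f_m=\frac\Lambda m\Delta G_m,\qquad \ell_m=\log\Bigl(1+(u-v)\,\frac{1-e^{-(m/\Lambda)f_m}}{m/\Lambda}\Bigr),$$
$$G_{m+1}=(1+Z)G_m-ZG_{m-1}+\ell_m .\tag{2}$$
Solving (2) gives $G_m=[m]H+\sum_{j=1}^{m-1}[m-j]\ell_j$. The operator $\Delta$ is $\Lambda^{-2}\partial_u\partial_v$ followed by a 1-average. Hence
$$f_m=\mathcal Pf_1+\frac1\Lambda\sum_{j=1}^{m-1}\Bigl(1-\frac jm\Bigr)\mathcal P_j\,\partial_u\partial_v\ell_j ,$$
with averages as in Lemma 6.

On the bidisc of radius 4 we have $|f_1|\le1/2048$, so $\|f_1\|_0\le1/256$. If $\|f_j\|_j\le1/128$, then the argument of the logarithm in $\ell_j$ differs from 1 by a series of norm at most $32(e^{1/128}-1)\le\frac12$. Thus $\|\ell_j\|_j\le1$. By Lemma 6 and induction, $\|f_m\|_m\le1/128$ for all $m\le\Lambda/40000$. By (1), $G_m$ is then real and holomorphic on $\Omega_m$.

Put $b_m(h)=\prod_{p=0}^{m-1}p!/(h+p)!$ for $h\ge0$, and $b_m(-1)=0$ for $m\ge1$. Then
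$$\frac{b_m(h+1)b_m(h-1)}{b_m(h)^2}=\frac h{h+m},\qquad \frac{b_{m+1}(h)b_{m-1}(h)}{b_m(h)^2}=\frac m{h+m}.$$
We claim that $D_m(n,k)=b_m(n-k)e^{G_m(n,k)}$ at all integer points with $n\ge k$ and $(n,k)/\Lambda\in\Omega_m$. This holds for $m=0,1$.

Take such a point for $m+1$, and put $h=n-k$. By (1), its unit translates lie in $\Omega_m$ after rescaling. Dodgson condensation gives
$$\begin{aligned}D_{m+1}(n,k)\,D_{m-1}(n+1,k+1)&=D_m(n,k)D_m(n+1,k+1)-D_m(n+1,k)D_m(n,k+1)\\&=b_m(h)^2e^{(1+Z)G_m}\Bigl(1-\frac h{h+m}e^{-\Delta G_m}\Bigr)\\&=b_{m+1}(h)\,b_{m-1}(h)\,e^{(1+Z)G_m+\ell_m}.\end{aligned}$$
This is also valid for $h=0$, where $D_m(n,k+1)=0$. Now (2) proves the claim for $m+1$, and the theorem follows. ∎

## 4. Analytic preliminaries

We need a standard uniform version of the saddle-point method.

**Lemma 9.** *Let $g_0$ be holomorphic on a disc $U$ centered at $s_0$, with $g_0'(s_0)=0$ and $g_0''(s_0)>0$. For every sufficiently small $\delta>0$ there is $\eta>0$ such that the following holds. Each holomorphic $g$ with $\sup_U|g-g_0|\le\eta$ has a unique critical point $s_g$ within distance $\delta$ of $s_0$. Uniformly in $g$, as $N\to\infty$,*
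$$\frac1{2\pi}\int_{-\delta}^{\delta}e^{Ng(s_0+it)}\,dt=\frac{e^{Ng(s_g)}}{\sqrt{2\pi Ng''(s_g)}}\,(1+o(1)).$$

*Proof.* Choose $\delta$, and then $\eta$, so that $\operatorname{Re}g''\ge\frac12g_0''(s_0)$ for $|s-s_0|\le3\delta$. Rouché's theorem gives $s_g=s_0+O(\eta)$. Move the path to the segment $s_g+it$, $|t|\le\delta$, on which $\operatorname{Re}(g-g(s_g))\le-g_0''(s_0)t^2/4$. The two connecting segments have length $O(\eta)$, so for small $\eta$ their relative contribution is exponentially small. Now substitute $t=t'/\sqrt N$ and use the uniform bound on $g'''$. ∎

If $g$ depends holomorphically on parameters, the integral therefore equals $e^J$, where $J$ is holomorphic in the parameters and
$$J=Ng(s_g)-\tfrac12\log N+O(1).\tag{3}$$
In all our applications, conjugation symmetry makes $J$ real.

**Setup for the proof of Proposition 3.** Suppose that the proposition fails. The entries on and below the diagonal are positive. So there is a sequence of nonpositive admissible solid minors whose first row is $N+O(1)\to\infty$ and whose order is $m=o(N)$.

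After dividing the indices by $N$, we shall index the entries by a grid
$$(u,v)=(1+p/N,\ v_*+q/N),\qquad0\le p,q<m,$$
with $0<v_*\le1$. Pass to a subsequence on which $v_*\to\mu\in[0,1]$. The grid then shrinks to the point $(1,\mu)$. We shall show that the minors are positive for large $N$, which is a contradiction.

Positive row and column factors are discarded freely, and $c$ denotes positive constants independent of $N$. The next lemma turns exponentially accurate approximations into exact formulas on the grid.

**Lemma 10.** *Given real numbers $\varepsilon_{pq}=O(e^{-cN})$, there is a real polynomial $E(u,v)$ taking these values on the grid, with $E=o(1)$ uniformly for $|u|,|v|\le3$.*

*Proof.* Use Lagrange interpolation. In each variable, the moduli of the $m$ basis polynomials sum to at most $(12N)^{m-1}/(m-1)!$. This is $e^{o(N)}$ because $m=o(N)$. ∎

**Lemma 11.** *Suppose the entries are $e^{H(u,v)}(1+O(e^{-cN}))$, where $H$ is real and holomorphic on a fixed neighborhood of $(1,\mu)$. Suppose that $H_{uv}/N$ converges uniformly there to a function that is positive at $(1,\mu)$. Then the minor is positive for large $N$.*

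*Proof.* By Lemma 10, the entries are exactly $e^{H+E}$. Apply Theorem 7, after rescaling, on a bidisc of fixed small radius about each point of the real rectangle spanned by the grid. It gives $\tau_j>0$ there for all $j\le cN$. Lemma 5(a) finishes the proof. ∎

## 5. Proposition 3 for the Eulerian and Euler–Frobenius triangles

Let
$$M_\nu(x)=\frac1{(\nu-1)!}\sum_j(-1)^j\binom\nu j(x-j)_+^{\nu-1}$$
be the density of a sum of $\nu$ independent uniform variables on $[0,1]$. It is positive on $(0,\nu)$ and satisfies $M_\nu(x)=M_\nu(\nu-x)$. The classical explicit formulas read
$$A(n,k)=(n+1)!\,M_{n+2}(k+1),\qquad A_\theta(n,k)=n!\,M_{n+1}(k+\theta).$$
So we may take the entries to be $M_{Nu}(Nv)$, with $N$ an integer and $0<v_*<1$.

### 5.1 The case $0<\mu<1$

Let $\Phi(s)=(e^s-1)/s$ and $L=\log\Phi$. On the real line, $L''>0$ and $L'$ has range $(0,1)$. Choose $s_0$ with $L'(s_0)=\mu$. On the grid,
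$$M_{Nu}(Nv)=\frac1{2\pi}\int_{-\infty}^\infty\Phi(s_0+it)^{Nu}e^{-Nv(s_0+it)}\,dt .$$
Apply Lemma 9 to $g=uL(s)-vs$, with $(u,v)$ in a small complex neighborhood of $(1,\mu)$. The part of the integral with $|t|\le\delta$ is $e^{J(u,v)}$.

For $|t|\ge\delta$, the ratio $|\Phi(s_0+it)|/\Phi(s_0)$ is bounded away from 1 and is $O(1/|t|)$. On the grid, $g(s_g)=g(s_0)+o(1)$. Hence the entries are $e^J(1+O(e^{-cN}))$.

The critical value $V=g(s_g)$ satisfies $V_v=-s_g$, where $L'(s_g)=v/u$. So $V_{uv}=v/(u^2L''(s_g))$, which is positive at $(1,\mu)$. By (3) and Cauchy's estimates, Lemma 11 applies.

### 5.2 The cases $\mu=0$ and $\mu=1$

Put $w=v$ if $\mu=0$, and $w=u-v$ if $\mu=1$. The entries are $M_{Nu}(Nw)$, and they vanish when $w\le0$. Let $\omega_N\to0$ be the maximum of $w$ on the grid. For $w>0$, Laplace inversion gives
$$M_{Nu}(Nw)=\frac{w^{Nu-1}}{2\pi}\int_{-\infty}^\infty e^{Ng(1+it)}\,dt,\qquad g(s)=s-u\log s+u\log(1-e^{-s/w}).$$

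For a small fixed $\varepsilon$, consider the complex domain
$$\mathcal D_N=\{|u-1|<\varepsilon,\quad0<|w|<2\omega_N,\quad|\arg w|<\pi/6\}.$$
On this domain, $\operatorname{Re}(s/w)\ge1/(4|w|)$ for $|s-1|<\frac12$. So the last term of $g$ is uniformly $o(1)$. Lemma 9 applies with $g_0=s-\log s$ and $s_0=1$. The truncated integral, including the factor $1/2\pi$, is $e^J$, where
$$J=N(u-u\log u)+o(N)\quad\text{uniformly on }\mathcal D_N.\tag{4}$$
On the grid, $e^J=e^{N+o(N)}$, while $|e^{Ng(1+it)}|\le e^{N+o(N)}(1+t^2)^{-Nu/2}$. So the relative error from truncation is $O(e^{-cN})$. By Lemma 10, the nonzero entries are exactly $e^H$, with
$$H=(Nu-1)\log w+J+E .$$

Take any point of the real rectangle spanned by the grid at which $w=w_0>0$. Around it, take the bidisc in $(u,v)$ with radii
$$(\varepsilon/2,\ w_0/8)\ \text{ if }\mu=0,\qquad(w_0/8,\ w_0/8)\ \text{ if }\mu=1.$$
This bidisc lies in $\mathcal D_N$. Rescale the concentric bidisc of half these radii to the unit bidisc.

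By (4) and Cauchy's estimates, $J+E$ contributes $o(N)$ to the rescaled mixed derivative of $H$. Before rescaling, the first term of $H$ has mixed derivative
$$\frac Nw\ \text{ if }\mu=0,\qquad\frac{Nv-1}{w^2}\ \text{ if }\mu=1 .$$
After rescaling, this is $O(N)$ throughout and at least $cN$ at the center. All these bounds are independent of the chosen point. Theorem 7 therefore gives $\tau_1,\dots,\tau_m>0$ wherever $w>0$ in the rectangle.

If $\mu=0$, Lemma 5(a) shows that the minor is positive.

If $\mu=1$, then $|e^H|\le C_Nw_0^{N/2}$ on the bidiscs above, with $C_N$ independent of the point. By Cauchy's estimates, for each fixed large $N$, all derivatives of $e^H$ of order at most $2m<N/2$ tend to zero as $w_0\to0$. Thus $e^H$, extended by zero to $u\le v$, is $C^{2m}$. Since $v_*<1$, Lemma 5(b) shows that the minor is positive.

## 6. Proposition 3 for the Ward and Stirling subset triangles

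Write $(n,k)=N(u,v)$, $\ \sigma=u+(d-1)v$, and $F(z)=\sum_{j\ge d}z^j/j!$. The exponential formula gives
$$k!\,S_d(n,k)=\Gamma(N\sigma+1)\,[z^{N\sigma}]F(z)^k .$$
Near $(1,\mu)$, Stirling's formula gives
$$\partial_u\partial_v\log\Gamma(N\sigma+1)=(d-1)N/\sigma+O(1).\tag{5}$$

### 6.1 The case $0<\mu<1$

Let $\Phi(s)=\sum_{j\ge1}e^{js}/(j+d-1)!$ and $L=\log\Phi$. On the real line, $L''>0$ and $L'$ has range $(1,\infty)$. Choose $s_0$ with $L'(s_0)=1/\mu$. Then
$$[z^{N\sigma}]F^k=\frac1{2\pi}\int_{-\pi}^\pi\Phi(s_0+it)^{k}e^{-n(s_0+it)}\,dt .$$
We have $|\Phi(s_0+it)|<\Phi(s_0)$ for $0<|t|\le\pi$. As in §5.1, Lemma 9 with $g=vL(s)-us$ shows that this coefficient is $e^J(1+O(e^{-cN}))$ on the grid. The critical value has mixed derivative $u/(v^2L''(s_g))$, which is positive at $(1,\mu)$. Together with (5), this verifies the hypotheses of Lemma 11.

### 6.2 The case $\mu=0$

In Cauchy's formula, put $z=e^s/v$ with $s=it$ and $|t|\le\pi$. Near $s=0$ the integrand is $v^{N\sigma}e^{Ng(s)}$, where
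$$g(s)=e^s-\sigma s+v\log\bigl(e^{-z}F(z)\bigr).$$
Use the domain $\mathcal D_N$ of §5.2, with $w=v$. For $|s|<\frac12$ we have $|\arg z|\le\frac12+\frac\pi6<\frac\pi2$ and $|z|\to\infty$. So $e^{-z}F(z)\to1$ uniformly. Lemma 9, with $g_0=e^s-s$ and $s_0=0$, gives a function $J$ satisfying (4).

On the grid, for $\delta\le|t|\le\pi$ and large $N$,
$$|F(z)|^k\le\bigl(2e^{|z|\cos\delta}\bigr)^k=e^{N\cos\delta+o(N)} .$$
So the truncation error is again relatively $O(e^{-cN})$. By Lemma 10, the entries are exactly $e^H$, with
$$H=N\sigma\log v+\log\Gamma(N\sigma+1)+J+E .$$
The first term has mixed derivative $N/v$. Rescale as in the case $\mu=0$ of §5.2. By (4), (5) and $v=o(1)$, the other terms contribute $o(N)$ to the rescaled mixed derivative. Theorem 7 and Lemma 5(a) show that the minor is positive.

### 6.3 The case $\mu=1$

Let $X$ have density $d(1-x)^{d-1}$ on $[0,1]$, and let $\beta=1/(d+1)$ be its mean. Let $Y_k$ be a sum of $k$ independent copies of $X$, and let $p_k$ be its density. Taylor's formula gives $F(z)=(z^d/d!)\,\mathbb Ee^{zX}$. Hence, for $n\ge k$,
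$$k!\,(d!)^kS_d(n,k)=\frac{\Gamma(N\sigma+1)}{(n-k)!}\,N^{n-k+1}\int y^{n-k}p_k(Ny)\,dy .\tag{6}$$
We treat this integral by applying Lemma 9 twice.

First, put $\psi(s)=\log\mathbb Ee^{sX}$. Apply the lemma to $g=v\psi(s)-ys$ at $s_0=0$, in the Fourier integral for $p_k(Ny)$. The truncated integral is $e^{J_1(v,y)}$, and $J_1/N\to V(v,y)$ uniformly in a complex neighborhood of $(1,\beta)$. At that point,
$$V=V_y=0,\qquad V_{yy}=-1/\psi''(0)<0 .$$
For $|t|\ge\delta$, the quantity $|\mathbb Ee^{itX}|$ is bounded away from 1 and is $O(1/|t|)$. So the omitted part of the Fourier integral is $O(e^{-cN})$. If $\delta'$ is small enough, it follows that
$$p_k(Ny)=e^{J_1(v,y)}(1+O(e^{-cN}))$$
for grid values of $v$ and real $y$ with $|y-\beta|\le\delta'$.

Second, put $y=\beta-is$. Apply the lemma at $s_0=0$ to
$$g(s)=(u-v)\log y+J_1(v,y)/N,\qquad g_0(s)=V(1,\beta-is).$$
This gives
$$\int_{\beta-\delta'}^{\beta+\delta'}y^{N(u-v)}e^{J_1(v,y)}\,dy=e^{J_2(u,v)},$$
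where $J_2$ is real, holomorphic and $O(N)$ on a fixed neighborhood of $(1,1)$. On the grid, $J_2=o(N)$.

At grid points with $n\ge k$, the rest of the integral in (6) is at most $2^{n-k}\,\mathbb P(|Y_k/N-\beta|>\delta')$. This is $O(e^{-cN})$ by Hoeffding's inequality, since $n-k=o(N)$ and $k/N\to1$.

The power of $N$ in (6) is a product of row and column factors. So, by Lemma 10, we may take the entries with $n\ge k$ to be exactly
$$\frac{e^{H}}{(n-k)!},\qquad H=\log\Gamma(N\sigma+1)+J_2+E .$$
By (5) and Cauchy's estimates, $H_{uv}=O(N)$ on a fixed bidisc about $(1,1)$. In the variables $(n-N,\,k-N)$, this bidisc has radius $R$ proportional to $N$, and the mixed derivative is $O(1/R)$. The order of the minor and the coordinates of its corner are $o(N)$. Theorem 8 therefore shows that the minor is positive.

Every case contradicts the assumption made in Section 4. This proves Proposition 3, and with it Theorem 1 and Corollary 2. ∎
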